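\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\Id}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\begin{document}

\title[Growing Jackson networks with arbitrary routing]{Growing Markovian Jackson networks with arbitrary routing: Fluid limit and optimal rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
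We study Markovian Jackson networks of $N$ single-server stations, with time and queue lengths scaled by a factor $n$. Clarke, Pang and Wu obtained an infinite-dimensional fluid limit, at rate $n^{-1/2}$, when the routing converges in operator norm to a kernel of spectral radius less than one. We allow arbitrary routing: open or closed, dense or sparse. We show that the fluid limit holds for all convergent rates and initial conditions if and only if the routing operators converge strongly. We also determine the worst-case error in the same path norm, up to universal constants. It is
$\min\{\sqrt{L/n},n^{-1/3}\}+\min\{L\delta,\sqrt\delta\}$,
where $L$ bounds the mean number of distinct stations on a route and $\delta$ is the error in the data. If the average over stations is taken before the supremum over time, the error is $O(n^{-1/2}+\delta)$ for every routing matrix. Finally, in the setting of Clarke, Pang and Wu, we prove that deleting the spectral condition costs at most a logarithmic factor. This factor is necessary in general, and it disappears when every closed class carries fluid.
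\end{abstract}

\keywords{Growing Jackson network, fluid limit, optimal rate of convergence, closed network, cut norm, infinite-dimensional Skorokhod problem}

\maketitle

\section{Introduction}

A Jackson network \cite{Jackson} is a system of queues among which jobs move according to a Markov chain. For a fixed network, the queue lengths, with time and space scaled by $n$, converge to the solution of a deterministic Skorokhod problem \cite{CM,CY}. When the number $N$ of stations grows together with $n$, one needs to know how the error of this approximation depends on the network.

Clarke, Pang and Wu \cite{CPW} treated dense open networks with $n=N^\alpha$, $\alpha>0$. They assume that the initial conditions and the arrival and service rates converge in $L_1[0,1]$ at rate $N^{-\alpha/2}$, and that the routing operators converge at the same rate, in operator norm, to an integral operator. They also assume that all these operators have spectral radius less than one. Their main result \cite[Theorem 2.1]{CPW} states that the scaled queue lengths $\bar Q^N$ and the fluid limit $\bar Q$ satisfy
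\begin{equation}\label{eq:CPW}
\frac1N\sum_{i=1}^N\E\sup_{0\le t\le T}\bigg|\bar Q^N_i(t)-N\int_{(i-1)/N}^{i/N}\bar Q_u(t)\,du\bigg|\le\kappa_TN^{-\alpha/2}.
\end{equation}
The spectral condition enters through the Lipschitz constant of the reflection map. It excludes closed networks, as well as open networks whose routes become long. Convergence in operator norm excludes sparse networks, self-loops of probability of order one, and even routing along a dense random graph.

In this paper we bound the error in \eqref{eq:CPW} with no assumption on the routing (Theorem \ref{thm:main}), and we prove a matching lower bound over the whole range of the parameters (Theorem \ref{thm:sharp}). The worst-case stochastic error grows like the square root of the route length until it saturates at $n^{-1/3}$. As a consequence we obtain a necessary and sufficient condition on the routing for the fluid limit to hold (Corollary \ref{cor:iff}). This covers the networks with self-loops that were left open in \cite[Remark 2.4]{CPW}.

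We then return to dense limits (Theorem \ref{thm:dense}). If the spectral conditions are deleted from the hypotheses of \eqref{eq:CPW}, the estimate remains true with an additional factor $\log N$. The factor cannot be removed in general, but it is absent if every closed class of the limit contains fluid. For bounded service rates, these results need only convergence in cut norm.

The proof of Theorem \ref{thm:main} avoids the multidimensional reflection map. Its main step is a throughput bound: if $k$ jobs are added to every station, then the mean number of services at each station is at least $k/(k+1)$ times its fluid value, at all times and in every network (Lemma \ref{lem:through}). This controls the bias on every set of stations. We control the fluctuations by following one extra job through the network and applying a vector-valued Poincar\'e inequality.

\subsection{Literature Review}
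The closest works are \cite{CPW} and its sequel \cite{CPW2}. The latter studies the infinite-dimensional Skorokhod problem by the diagonalization method of Harrison and Reiman \cite{HR}, again for spectral radius less than one. Atar \cite{Atar} obtains a McKean--Vlasov diffusion limit for growing open networks with uniform routing. Fluid limits of fixed open and closed networks go back to Chen and Mandelbaum \cite{CM}. Our description of the fluid model is an $L_1$ version of their bottleneck analysis and of the traffic equation of Goodman and Massey \cite{GM}. For comparison properties of finite fluid networks, see \cite{KW}.

Several ideas in the proofs are borrowed. The extra job is the second-class particle of the basic coupling for zero-range processes; see \cite{Andjel}. Sample-path monotonicity of throughput appears in \cite{AW}, and concavity of the stationary throughput in the population in \cite{SY}. Comparisons of stationary closed networks with open networks \cite{Whitt} and with flow relaxations \cite{BFL} are steady-state precursors of Lemma \ref{lem:through}. Lemma \ref{lem:pisier} is a Poisson form of the inequality of Ivanisvili, van Handel and Volberg \cite{IVV} and is proved by their method; an inequality of this type for products of Poisson laws is due to Gordin \cite{Gordin}. Our lower bound uses the delay of order $\sqrt{Kn}$ caused by $K$ queues in series, which was studied by Glynn and Whitt \cite{GW}.

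\subsection{Organization of the Paper}
Section \ref{sec:model} contains the model and the results. Section \ref{sec:fluid} treats the fluid model, and Section \ref{sec:finite} compares a finite network with its own fluid model. The convergence results are proved in Section \ref{sec:conv}, and their optimality in Section \ref{sec:sharp}. The Poincar\'e inequality is proved in Appendix \ref{sec:app}.

\subsection{Definitions and Notation}
We write $L_1=L_1[0,1]$ and $a^\pm=\max(\pm a,0)$. Relations between elements of $L_1$ hold almost everywhere. A vector $x\in\RR^N$ is identified with the step function equal to $x_i$ on $K_i^N=((i-1)/N,i/N]$, so that $\|x\|_1=N^{-1}\sum_i|x_i|$. The letters $C$ and $c$ denote positive universal constants, and $\kappa$ a constant depending on the stated parameters. Their values may change from line to line.

{\it Paths.} For $f=\{f_u(t):u\in[0,1],\,t\in[0,T]\}$, put $f_u^*=\sup_{t\le T}|f_u(t)|$ and $\|f\|_{T,1}=\|f^*\|_1$. The left side of \eqref{eq:CPW} is at most $\E\|\bar Q^N-\bar Q\|_{T,1}$, with equality when $\bar Q$ is constant on each $K_i^N$. For a real path $f$ with $f(0)\ge0$, the one-dimensional regulator and reflection are
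\begin{equation}\label{eq:Gamma}
\Lambda(f)(t)=\sup_{s\le t}f(s)^-,\qquad \Gamma(f)(t)=f(t)+\Lambda(f)(t)=\max\Big\{f(t),\sup_{s\le t}\big(f(t)-f(s)\big)\Big\}.
\end{equation}
They are Lipschitz in the uniform norm, with constants $1$ and $2$. If $f$ is concave, then $\Lambda(f)=f^-$ and $\Gamma(f)=f^+$.

{\it Operators.} A \emph{routing operator} is a positive linear operator $\bF$ on $L_1$ with $\|\bF\|_{op}\le1$. Its spectral radius is $\rho(\bF)$, and $\Id$ is the identity. We say that $\bF$ has kernel $G$ if $(\bF f)_u=\int_0^1G(v,u)f_v\,dv$. If $f(t)=\int_0^t\dot f(s)\,ds$ with $\dot f$ jointly integrable, we use the continuous version $\bF f(t)=\int_0^t\bF\dot f(s)\,ds$. By considering rational times one sees that $(\bF f)^*\le\bF f^*$.

\section{Model and Main Results}\label{sec:model}

\subsection{Jackson Network Model}
There are $N$ single-server stations. Station $i$ has Poisson external arrivals of rate $\lambda_i^N\ge0$ and exponential services of rate $\mu_i^N\ge0$. After service at $i$, a job moves to $j$ with probability $p_{ij}^N$, and leaves with probability $p_{i0}^N=1-\sum_{j\ge1}p_{ij}^N$. Arrivals, services and routing decisions are independent. The matrix $P^N=(p_{ij}^N)$ is an arbitrary substochastic matrix. The queue-length process is $Q^N$, and $Q^N(0)$ is deterministic.

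Let $h_{ji}$ be the probability that the routing chain started at $j$ ever visits $i$, with $h_{ii}=1$ and $h_{0i}=0$. The largest mean number of \emph{distinct} stations on a route is
\[
L_N=\max_{j}\sum_{i=1}^Nh_{ji}\in[1,N].
\]

\subsection{Scaling and the Fluid Model}
For a real number $n\ge1$, let $\bar Q^N(t)=Q^N(nt)/n$. We require no relation between $n$ and $N$. Let $\bF^N$ be the routing operator with kernel $G^N=Np_{ij}^N$ on $K_i^N\times K_j^N$. It acts on step functions as the transpose of $P^N$.

\begin{definition}\label{def:fluid}
Fluid data consist of nonnegative $\bar Q(0),\lambda,\mu\in L_1$ and a routing operator $\bF$. Put $\bar X(t)=\bar Q(0)+[\lambda-(\Id-\bF)\mu]t$. A solution of the fluid model is a pair $(\bar Q,\bar Y)$ such that
\[
\bar Q=\bar X+(\Id-\bF)\bar Y\ge0,\qquad \bar Y(t)=\int_0^t\dot Y(s)\,ds,
\]
where $0\le\dot Y_u(t)\le\mu_u$ and $\bar Q_u(t)\dot Y_u(t)=0$ for almost every $(u,t)$.
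\end{definition}

\begin{prop}\label{prop:fluid}
For all fluid data and $t\ge0$, the equation
\begin{equation}\label{eq:traffic}
d(t)=\min\{\mu t,\ \bar Q(0)+\lambda t+\bF d(t)\}
\end{equation}
has a greatest solution in $L_1$. The choice $\bar Y(t)=\mu t-d(t)$ solves the fluid model, and all solutions have the same first component $\bar Q$.
\end{prop}

Under the assumptions of \cite{CPW}, $\bar Q$ is therefore the fluid limit of that paper. We measure the distance between the network and the fluid data by
\[
\delta_N=\|\bar Q^N(0)-\bar Q(0)\|_1+T\|\lambda^N-\lambda\|_1+2T\|\mu^N-\mu\|_1+\int_0^T\|(\bF^N-\bF)\dot d(s)\|_1\,ds.
\]
Let $\Delta_N\ge\delta_N$ be the same expression with the integral replaced by $T\sup_{0\le f\le\mu}\|(\bF^N-\bF)f\|_1$. This supremum is at most $\|\mu\|_1\|\bF^N-\bF\|_{op}$. If $\bF$ has kernel $G$, it is also at most $2\|\mu\|_\infty\|G^N-G\|_\square$, where $\|W\|_\square=\sup_{A,B}|\int_{A\times B}W|$ is the cut norm.

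One of our results concerns the following class of limits.

\begin{assumption}\label{ass:dense}
The operator $\bF$ has a kernel $G$, and
\[
\lim_{R\to\infty}\operatorname*{ess\,sup}_{v}\int_0^1(G(v,u)-R)^+\,du=0.
\]
\end{assumption}

This holds for bounded kernels. It also holds for any kernel with $\|\bF^N-\bF\|_{op}\to0$, because $(G-R)^+\le|G-G^N|$ when $R\ge\max G^N$.

\subsection{Convergence}
Our main theorem holds for every network and all fluid data.

\begin{theorem}\label{thm:main}
Suppose that $T(\|\lambda\|_1+\|\mu\|_1+\|\lambda^N\|_1+\|\mu^N\|_1)\le M$ and $\delta_N\le1$. There is a constant $\kappa$, depending only on $M$, such that
\begin{align}
\E\sup_{t\le T}\|\bar Q^N(t)-\bar Q(t)\|_1&\le\kappa n^{-1/2}+\delta_N,\label{eq:main1}\\
\E\|\bar Q^N-\bar Q\|_{T,1}&\le\kappa\Big(\min\big\{\sqrt{L_N/n},\,n^{-1/3}\big\}+\min\big\{L_N\delta_N,\sqrt{\delta_N}\big\}\Big).\label{eq:main2}
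\end{align}
\end{theorem}

Under the assumptions of \cite{CPW}, $L_N\le\|(\Id-\bF^N)^{-1}\|_{op}$ is bounded and $\delta_N=O(N^{-\alpha/2})$. Thus \eqref{eq:main2} contains \eqref{eq:CPW}.

\begin{coro}\label{cor:iff}
Fix $T>0$, routing matrices $P^N$, a routing operator $\bF$, and scales $n=n_N\to\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\|\bF^Nf-\bF f\|_1\to0$ for every $f\in L_1$.
\item $\E\|\bar Q^N-\bar Q\|_{T,1}\to0$ whenever $(\bar Q^N(0),\lambda^N,\mu^N)\to(\bar Q(0),\lambda,\mu)$ in $L_1$.
\end{enumerate}
\end{coro}

Assumptions on the limit alone give better rates, however large $L_N$ is.

\begin{theorem}\label{thm:dense}
Suppose that $\Delta_N\le1$, and put $\epsilon_N=n^{-1/2}+\Delta_N$. The following hold with $\kappa$ depending only on $T$ and the fluid data.
\begin{enumerate}[label=(\alph*)]
\item If $\rho(\bF)<1$, then $\E\|\bar Q^N-\bar Q\|_{T,1}\le\kappa\epsilon_N$.
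\item Under Assumption \ref{ass:dense}, $\E\|\bar Q^N-\bar Q\|_{T,1}\le\kappa\epsilon_N\log(2+1/\epsilon_N)$.
\item If Assumption \ref{ass:dense} holds and $\int_0^1\pi_u\bar Q_u(T)\,du>0$ for every probability density $\pi$ with $\bF\pi=\pi$, then $\E\|\bar Q^N-\bar Q\|_{T,1}\le\kappa\epsilon_N$.
\end{enumerate}
\end{theorem}

The next theorem shows that these bounds cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $T=1$.
\begin{enumerate}[label=(\alph*)]
\item For $n\ge1$, $1\le L\le N$ and $0\le\delta\le1$, let $\mathcal E$ be the supremum of $\E\|\bar Q^N-\bar Q\|_{T,1}$ over all networks with $N$ stations and all fluid data such that the arrival and service rates are at most $2$, $L_N\le L$ and $\delta_N\le\delta$. Then
\[
c\le\frac{\mathcal E}{\min\{\sqrt{L/n},n^{-1/3}\}+\min\{L\delta,\sqrt\delta\}}\le C.
\]
The same holds with the left side of \eqref{eq:CPW} as the error.
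\item Let $n=N^\alpha$ with $0<\alpha\le2$. There are fixed fluid data and a sequence of networks that satisfy all hypotheses of \cite[Theorem 2.1]{CPW} except that $\rho(\bF)=1$, and for which the left side of \eqref{eq:CPW} is at least $cn^{-1/2}\log n$ for all large $N$.
\end{enumerate}
\end{theorem}

Part (a) is a worst-case statement, and the fluid data in its examples depend on the parameters.

\begin{remark}
We give three examples outside the scope of \eqref{eq:CPW}.
\begin{enumerate}[label=(\alph*)]
\item Self-loops. If $p_{ii}^N=0.7$ and $p_{ij}^N=0.3/(N-1)$ for $j\ne i$, as in \cite[Remark 2.4]{CPW}, then Corollary \ref{cor:iff} applies with $\bF f=0.7f+0.3\int_0^1f$.
\item Random graphs. Let $Np_{ij}^N$ be independent fair Bernoulli variables and $G\equiv1/2$. Then $\|\bF^N-\bF\|_{op}=1/2$, whereas $\|G^N-G\|_\square=O(N^{-1/2})$ almost surely. Theorem \ref{thm:dense}(a) applies conditionally on the graph.
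\item Closed networks. If $G$ is bounded and positive, $\int_0^1G(v,u)\,du=1$ for all $v$, and $\bar Q(0)\ne0$, then Theorem \ref{thm:dense}(c) applies.
\end{enumerate}
\end{remark}

\begin{remark}
Coupling through a uniform label $u$ shows that the Wasserstein-$1$ distance, for the uniform metric, between $N^{-1}\sum_i\delta_{\bar Q_i^N}$ and $\int_0^1\delta_{\bar Q_u}\,du$ is at most $\|\bar Q^N-\bar Q\|_{T,1}$. Hence \eqref{eq:main2} and Theorem \ref{thm:dense} also extend the convergence of empirical measures in \cite[Theorem 2.2]{CPW}, with rates.
\end{remark}

\section{The Infinite-Dimensional Fluid Model}\label{sec:fluid}

\subsection{Existence and Characterization}
Call $f\in L_1$ \emph{feasible at time $t$} if $f\le\mu t$ and $f\le\bar Q(0)+\lambda t+\bF f$.

\begin{proof}[Proof of Proposition \ref{prop:fluid}]
Iterate the right side of \eqref{eq:traffic}, starting from $\mu t$. The iterates decrease, and they dominate every feasible function, in particular $0$. Their limit $d(t)$ solves \eqref{eq:traffic} and is the greatest feasible function.

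The set of pairs $(t,f)$ with $f$ feasible at time $t$ is convex, and a feasible function remains feasible at later times. Hence $d$ is concave and nondecreasing in $t$, with $0\le d(t)\le\mu t$. Extending from rational times, we obtain a version in which $d_u$ is concave and $0\le\dot d_u\le\mu_u$. The paths of $\bF d$ are then concave as well. Put $\bar Y(t)=\mu t-d(t)$ and $w(t)=\bar Q(0)+\lambda t+\bF d(t)-\mu t$. By \eqref{eq:traffic},
\begin{equation}\label{eq:w}
w=\bar X-\bF\bar Y,\qquad \bar Y=w^-,\qquad \bar Q:=\bar X+(\Id-\bF)\bar Y=w^+.
\end{equation}
Since $\bar Y_u$ vanishes on the open set $\{t:w_u(t)>0\}$, this is a solution.

For uniqueness, take two solutions with the same $\lambda,\mu,\bF$ and possibly different initial conditions. Let $g$ and $z$ be the differences of their first and second components, so that $\dot g=\dot z-\bF\dot z$. Complementarity gives $\dot z\le0$ where $g>0$, and $\dot z\ge0$ where $g<0$. Almost everywhere on $\{g=0\}$ we have $\dot g=0$, and hence $|\dot z|\le\bF|\dot z|$. In all three cases $\partial_t|g|\le\bF|\dot z|-|\dot z|$. Integrating gives
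\begin{equation}\label{eq:contract}
\|g(t)\|_1\le\|g(0)\|_1.
\end{equation}
In particular $\bar Q$ is unique.
\end{proof}

Thus the fluid model defines a nonexpansive semigroup on the positive cone of $L_1$. We will also use that $w_u$ is concave with $w_u(0)\ge0$, and that $\bar Q_u$ is Lipschitz with constant $\lambda_u+\mu_u+(\bF\mu)_u$.

\subsection{Continuity Properties}
Let $\widetilde Q^N$ be the fluid model with data $(\bar Q^N(0),\lambda^N,\mu^N,\bF^N)$. Write $X^N$ and $w^N$ for the corresponding $\bar X$ and $w$. All three are step functions of $u$.

\begin{lemma}\label{lem:det}
Under the assumptions of Theorem \ref{thm:main},
\[
\sup_{t\le T}\|\widetilde Q^N(t)-\bar Q(t)\|_1\le\delta_N,\qquad
\|\widetilde Q^N-\bar Q\|_{T,1}\le\min\big\{2L_N\delta_N,\ (2+2M)\sqrt{\delta_N}\big\}.
\]
\end{lemma}

\begin{proof}
Consider the step function $v=X^N-\bF^Nw^-$ and put $\eta=w-v$. Then
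\[
\eta(t)=\bar Q(0)-\bar Q^N(0)+(\lambda-\lambda^N)t-(\Id-\bF^N)(\mu-\mu^N)t+(\bF-\bF^N)d(t),
\]
so $\|\eta\|_{T,1}\le\delta_N$. By \eqref{eq:w}, $v-w^N=-\bF^N(w^--(w^N)^-)$. The identity $|a-b|=|a^+-b^+|+|a^--b^-|$ therefore gives
\[
|\bar Q-\widetilde Q^N|+|w^--(w^N)^-|\le|\eta|+\bF^N|w^--(w^N)^-|.
\]
Integrating over $u$ proves the first claim.

With $z=|v^--(w^N)^-|$, the same identity gives the inequality between vectors
\[
|v^+-\widetilde Q^N|+z\le\bF^N\eta^*+\bF^Nz.
\]
Multiply coordinate $j$ by $h_{ji}$ and sum over $j$. Since $\sum_jp_{lj}^Nh_{ji}\le h_{li}$ and $h_{ii}=1$, we get
\[
\sup_{t\le T}|v_i(t)^+-\widetilde Q_i^N(t)|\le\sum_jh_{ji}(\bF^N\eta^*)_j.
\]
The average of the right side over $i$ is at most $L_N\delta_N$. Also $\|v^+-\bar Q\|_{T,1}\le\delta_N$, which gives the bound $2L_N\delta_N$.

Finally, compare each time with a point of the grid $\{lT/m:1\le l\le m\}$. The first claim and the Lipschitz bounds give $\|\widetilde Q^N-\bar Q\|_{T,1}\le m\delta_N+2M/m$. Take $m=\lceil\delta_N^{-1/2}\rceil$, or let $m\to\infty$ if $\delta_N=0$.
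\end{proof}

\section{Fluid Approximation of a Finite Network}\label{sec:finite}

In this section we fix a network, work without scaling, and drop the superscript $N$. We write $\E_x$ for the expectation when $Q(0)=x$. Let $q$ be the fluid model of the network started from $x$, and let $d$ be the greatest solution of the corresponding equation \eqref{eq:traffic}. Let $D_i(t)$ count the services completed at $i$ by time $t$. Then
\begin{equation}\label{eq:balance}
\E_xQ(t)=x+\lambda t-(I-P^\top)\E_xD(t),\qquad q(t)=x+\lambda t-(I-P^\top)d(t).
\end{equation}
Put $r_i=\lambda_i+\mu_i+\sum_j\mu_jp_{ji}$ and $\bar r=N^{-1}\sum_ir_i\le\|\lambda\|_1+2\|\mu\|_1$.

\begin{theorem}\label{thm:finite}
Let $\tau=\bar rT$. For every network and every initial state,
\begin{align}
\E\sup_{t\le T}\|Q(t)-q(t)\|_1&\le C\sqrt\tau,\label{eq:fin1}\\
\E\|Q-q\|_{T,1}&\le C\tau^{2/3},\label{eq:fin2}\\
\E\|Q-q\|_{T,1}&\le C\sqrt{L_N\tau}.\label{eq:fin3}
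\end{align}
\end{theorem}

\subsection{Coupling and a Throughput Bound}
We construct $Q$ from independent Poisson clocks $S_{jl}$, where the label $0$ stands for the outside. The clock $S_{0l}$ has rate $\lambda_l$, and for $j\ge1$ the clock $S_{jl}$ has rate $\mu_jp_{jl}$. When $S_{jl}$ rings, a job moves from $j$ to $l$, provided that $j=0$ or station $j$ is nonempty.

\begin{lemma}\label{lem:extra}
Two copies of the network with the same clocks, started from $x$ and $x+e_j$, differ by one extra job until that job leaves. The extra job visits $i$ with probability at most $h_{ji}$. Moreover, $x\mapsto\E_xD_i(t)$ is nondecreasing and concave in each coordinate.
\end{lemma}

\begin{proof}
Call the smaller copy the background. The extra job moves from $l$ to $l'$ exactly at those rings of $S_{ll'}$ at which the background is empty at $l$. The joint process therefore has the same transition rates as the following one. Independently of the background, give the extra job a route drawn from $P$ and i.i.d.\ unit exponential service requirements. Serve it at speed $\mu_l$ whenever the background is empty at its current station $l$. This proves the first two claims.

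It also shows that $\E_{x+e_j}D_i(t)-\E_xD_i(t)$ is the mean number of services of the extra job at $i$ by time $t$. If $x$ is increased, the background increases at all times, by the first claim. With the same route and requirements, each successive service of the extra job then ends no earlier. Hence this difference is nonnegative and nonincreasing in $x$.
\end{proof}

We write $x+k$ for the state obtained by adding $k$ jobs to every station.

\begin{lemma}\label{lem:through}
For every integer $k\ge0$ and every $t\ge0$, coordinatewise,
\[
\E_xD(t)\le d(t),\qquad \E_{x+k}D(t)\ge\frac{k}{k+1}\,d(t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:balance}, $\E_xD(t)$ is feasible at time $t$. This gives the first inequality.

For the second, fix $t>0$ and put $\theta=k/(k+1)$, $a=x+\lambda t+P^\top d(t)$ and $\beta_i=d_i(t)/a_i\in[0,1]$, with $0/0=0$. Define an auxiliary network with the same service rates and with
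\[
\lambda_i'=\theta\beta_i(\lambda_i+x_i/t),\qquad p_{ji}'=p_{ji}\beta_i.
\]
The loads $\varrho_i=\theta d_i(t)/(\mu_it)\le\theta$ satisfy its traffic equations:
\[
\lambda_i'+\sum_j\mu_j\varrho_jp_{ji}'=\theta\beta_ia_i/t=\mu_i\varrho_i.
\]
Let $\Xi$ have independent coordinates with $\PP(\Xi_i\ge m)=\varrho_i^m$, so that $\E\Xi_i\le k$. The law of $\Xi$ is invariant for the auxiliary network. This is Jackson's theorem, and no irreducibility is needed. Indeed, $\E[1_{\{\Xi_i>0\}}f(\Xi-e_i)]=\varrho_i\E f(\Xi)$ for bounded $f$. Hence the generator applied to $f$ has mean
\[
\sum_i\Big(\lambda_i'+\sum_j\mu_j\varrho_jp'_{ji}-\mu_i\varrho_i\Big)\E[f(\Xi+e_i)-f(\Xi)]=0.
\]
Started from $\Xi$, the auxiliary network therefore has service counts $D'$ with $\E D'(t)=\theta d(t)$.

Let $\Pi_i$ be independent Poisson variables of means $x_i$, independent of $\Xi$, and start the original network from $\Xi+\Pi$. We couple the two networks on $[0,t]$. At each station $i$ they use the same rate-$\mu_i$ process of potential services. They also use the same i.i.d.\ list of destinations, whose $m$th entry is assigned to the $m$th actual service. In the auxiliary network, a job routed to $i$ is kept with probability $\beta_i$ and otherwise leaves. Its external arrivals at $i$ are obtained by superposing the original arrivals and $\Pi_i$ independent uniform points of $[0,t]$, and keeping each point with probability $\theta\beta_i$. Both networks have the correct laws.

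As long as $D'\le D$, each station has received at least as many jobs, initial jobs included, in the original network as in the auxiliary one. If in addition $D_i'=D_i$ and the auxiliary station $i$ is nonempty, then so is the original station $i$. Thus no event can destroy the inequality $D'\le D$, and $\E[\E_{\Xi+\Pi}D(t)]\ge\theta d(t)$.

The coordinates of $\Xi+\Pi$ are independent, with means at most $x_i+k$. Lemma \ref{lem:extra} and Jensen's inequality, applied to one coordinate at a time, give $\E[\E_{\Xi+\Pi}D(t)]\le\E_{x+k}D(t)$.
\end{proof}

\begin{lemma}\label{lem:bias}
For every set $A$ of stations and every $t\ge0$,
\[
\sum_{i\in A}|\E_xQ_i(t)-q_i(t)|\le\Big(8Nt\sum_{i\in A}r_i\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix an integer $k\ge0$. Put $z=\E_{x+k}D(t)-d(t)$ and $b=k-(I-P^\top)z^+$. By \eqref{eq:balance},
\[
\E_{x+k}Q(t)-q(t)=b+(I-P^\top)z^-.
\]
We claim that $b\ge0$. If $z_i\le0$, then $b_i\ge k$. If $z_i>0$, then $d_i(t)<\mu_it$, so $q_i(t)=0$ by \eqref{eq:w}. In that case $b_i=\E_{x+k}Q_i(t)+(P^\top z^-)_i\ge0$. This proves the claim. Since $P$ is substochastic, it follows that $\sum_i|b_i|\le Nk$.

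By Lemma \ref{lem:through}, $z^-\le\mu t/(k+1)$, and so $|((I-P^\top)z^-)_i|\le r_it/(k+1)$. By Lemma \ref{lem:extra}, $\sum_i|\E_{x+k}Q_i(t)-\E_xQ_i(t)|\le Nk$. With $s=t\sum_{i\in A}r_i$, the sum in the statement is therefore at most $2Nk+s/(k+1)$. Take $k=\lfloor\sqrt{s/(2N)}\rfloor$.
\end{proof}

\subsection{Fluctuation Estimates}
Regard the rings in a bounded time interval as a Poisson process $\omega$ of points $z=(j,l,s)$, with finite intensity measure $\nu$. For a function $H$ of $\omega$, put $\nabla_zH(\omega)=H(\omega+\delta_z)-H(\omega)$. The following lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:pisier}
Let $H$ take values in a finite-dimensional normed space, with $\nabla H$ bounded. Let $\zeta_\epsilon$ be a Poisson process of intensity $\epsilon\nu$, independent of $\omega$. Then, for $p\ge1$,
\[
\big(\E\|H-\E H\|^p\big)^{1/p}\le\int_0^1\bigg(\E\Big\|\int\nabla_zH(\omega)\,(\zeta_\epsilon-\epsilon\nu)(dz)\Big\|^p\bigg)^{1/p}\frac{d\epsilon}{\epsilon}.
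\]
\end{lemma}

\begin{lemma}\label{lem:fluct}
For every initial state, $\sum_i\Var Q_i(t)\le16N\bar rt$. If $\bar rt\ge1$, then also $\E\|Q(t)-q(t)\|_1^4\le C(\bar rt)^2$.
\end{lemma}

\begin{proof}
On $[0,t]$ the mass of $\nu$ is at most $N\bar rt$. An additional ring removes at most one job and adds at most one job. Hence $\sum_i|\nabla_zQ_i(t)|\le2$, by Lemma \ref{lem:extra}. Lemma \ref{lem:pisier}, with the Euclidean norm and $p=2$, gives
\[
\Big(\sum_i\Var Q_i(t)\Big)^{1/2}\le\int_0^12\sqrt{\epsilon N\bar rt}\,\frac{d\epsilon}\epsilon=4\sqrt{N\bar rt}.
\]
Together with Lemma \ref{lem:bias}, this shows that $H=\|Q(t)-q(t)\|_1$ has mean at most $C\sqrt{\bar rt}$.

The integral of a deterministic function $f$ against $\zeta_\epsilon-\epsilon\nu$ has fourth moment $3(\epsilon\int f^2d\nu)^2+\epsilon\int f^4d\nu$. Since $|\nabla_zH|\le2/N$, Lemma \ref{lem:pisier} with $p=4$ gives
\[
(\E|H-\E H|^4)^{1/4}\le\frac CN\big((N\bar rt)^{1/2}+(N\bar rt)^{1/4}\big)\le C\sqrt{\bar rt}.\qedhere
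\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
The clocks that affect station $i$ have total rate at most $r_i$, and $q_i$ is $r_i$-Lipschitz. Hence $\E\|Q-q\|_{T,1}\le2\tau$, and we may assume $\tau\ge1$ in proving \eqref{eq:fin1} and \eqref{eq:fin2}.

\begin{proof}[Proof of \eqref{eq:fin1}]
For an interval $I=[s,t]$, let $\xi_I$ be the $\|\cdot\|_1$ distance between $Q(t)$ and the fluid model run for time $t-s$ from $Q(s)$. By \eqref{eq:contract},
\[
\|Q(t)-q(t)\|_1\le\|Q(s)-q(s)\|_1+\xi_I.
\]
Choose an integer $J$ with $1\le2^{-J}\tau<2$, and let $\mathcal I_l$ be the partition of $[0,T]$ into $2^l$ equal intervals. For $l\le J$, the Markov property and Lemma \ref{lem:fluct} give
\[
\E\max_{I\in\mathcal I_l}\xi_I\le\Big(\sum_{I\in\mathcal I_l}\E\xi_I^4\Big)^{1/4}\le C2^{-l/4}\sqrt\tau.
\]
If $t$ is a multiple of $2^{-J}T$, then $[0,t]$ is a union of consecutive intervals, at most one from each $\mathcal I_l$ with $l\le J$. Summing over $l$ proves \eqref{eq:fin1} for the maximum over these times.

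Within $I\in\mathcal I_J$, the quantity $\|Q-q\|_1$ changes by at most $2+2R_I/N$, where $R_I$ is the number of rings in $I$. The variable $R_I$ is Poisson with mean at most $2N$, so this bound has fourth moment at most $C$. Its maximum over $I$ thus has mean at most $C2^{J/4}\le C\sqrt\tau$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fin2}]
Let $t_l=lT/m$ for $0\le l\le m$. Partition the stations into sets $A_1,\dots,A_m$ according to an index $l\ge1$ that maximizes $|\E Q_i(t_l)-q_i(t_l)|$. By Lemma \ref{lem:bias} and the Cauchy--Schwarz inequality,
\[
\frac1N\sum_i\max_l|\E Q_i(t_l)-q_i(t_l)|\le\frac1N\sum_{l=1}^m\Big(8NT\sum_{i\in A_l}r_i\Big)^{1/2}\le\sqrt{8m\tau}.
\]
By Lemma \ref{lem:fluct},
\[
\frac1N\sum_i\E\max_l|Q_i(t_l)-\E Q_i(t_l)|\le\Big(\frac1N\sum_{l=1}^m\sum_i\Var Q_i(t_l)\Big)^{1/2}\le4\sqrt{m\tau}.
\]
On $[t_{l-1},t_l]$, the oscillation of $Q_i-q_i$ is at most $r_iT/m+R_{il}$, where $R_{il}$ is Poisson with mean at most $r_iT/m$. Moreover,
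\[
\E\max_lR_{il}\le r_iT/m+\Big(\sum_l\Var R_{il}\Big)^{1/2}\le r_iT/m+\sqrt{r_iT}.
\]
Altogether, $\E\|Q-q\|_{T,1}\le2\tau/m+C\sqrt{m\tau}$. Take $m=\lceil\tau^{1/3}\rceil$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fin3}]
Fix a station $i$ and put $H_i=\sum_jh_{ji}$. We prove that
\begin{equation}\label{eq:station}
\E\sup_{t\le T}|Q_i(t)-q_i(t)|\le C\sqrt{Tr_iH_i}+C\Big(T\sum_jr_jh_{ji}\Big)^{1/2}.
\end{equation}
Since $\sum_ih_{ji}\le L_N$, averaging over $i$ and using the Cauchy--Schwarz inequality then gives \eqref{eq:fin3}.

{\it Step 1: saturating station $i$.} With the same clocks, let $\hat Q$ be the network in which station $i$ always has a job to serve. On the stations $j\ne i$ this is a Jackson network with arrival rates $\lambda_j+\mu_ip_{ij}$, in which jobs routed to $i$ leave. We call it the reduced network. Let $A(t)$ and $\hat A(t)$ count the transfers from the other stations to $i$ in $Q$ and in $\hat Q$. Put
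\[
X(t)=x_i+S_{0i}(t)+A(t)-\sum_{l\ge0,\,l\ne i}S_{il}(t),\qquad \hat X=X+\hat A-A.
\]
Then $Q_i=\Gamma(X)$, and $Q_i-X$ counts the rings of the clocks $S_{il}$, $l\ne i$, that find station $i$ empty.

The coupling preserves the inequalities $\hat Q_j\ge Q_j$ for $j\ne i$. Hence $\hat A-A$ is nondecreasing, and $Q_i\le\Gamma(\hat X)$ by \eqref{eq:Gamma}. The quantity $\hat A-A+\sum_{j\ne i}(\hat Q_j-Q_j)$ can increase only at the rings counted by $Q_i-X$, and then only by one. Hence $\hat X\le Q_i$. We have shown that
\begin{equation}\label{eq:sandwich}
\hat X^+\le Q_i\le\Gamma(\hat X).
\end{equation}

Let $\hat d$ be the greatest solution of \eqref{eq:traffic} for the reduced network. Put $\hat a=\sum_{j\ne i}p_{ji}\hat d_j$ and consider the concave function
\[
\hat x(t)=x_i+\lambda_it+\hat a(t)-(1-p_{ii})\mu_it.
\]
The vector $(d_j(t))_{j\ne i}$ is feasible for the reduced network. Thus $d_j\le\hat d_j$, and $w_i\le\hat x$, where $w$ is the function in \eqref{eq:w} associated with $q$. If $\hat x(t)\ge0$, then $\hat d(t)$, completed by $\mu_it$ in coordinate $i$, is feasible for the original network. It then equals $d(t)$, so that $w_i(t)=\hat x(t)$. Consequently $q_i=\hat x^+=\Gamma(\hat x)$, and \eqref{eq:sandwich} gives
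\begin{equation}\label{eq:reduce}
\sup_{t\le T}|Q_i(t)-q_i(t)|\le2\sup_{t\le T}|\hat X(t)-\hat x(t)|.
\end{equation}

{\it Step 2: the bias.} Apply Lemmas \ref{lem:extra} and \ref{lem:through} to the reduced network. For every integer $k\ge0$,
\[
\hat a(t)\ge\E_x\hat A(t)\ge\E_{x+k}\hat A(t)-kH_i\ge\hat a(t)-\frac{r_iT}{k+1}-kH_i,\qquad t\le T.
\]
With $k=\lfloor\sqrt{r_iT/H_i}\rfloor$, we obtain $\sup_{t\le T}|\E\hat X(t)-\hat x(t)|\le2\sqrt{Tr_iH_i}$.

{\it Step 3: the fluctuation.} We claim that, for $z=(j,l,s)$,
\[
\nabla_z\hat X(t)=1_{\{\sigma_z^+\le t\}}-1_{\{\sigma_z^-\le t\}},\qquad \PP(\sigma_z^+\le T)\le h_{li},\quad \PP(\sigma_z^-\le T)\le h_{ji}.
\]
If the added ring has no effect, take both times infinite. Otherwise, delete the transferred job at time $s$ to form a background. The evolutions with and without the ring consist of this background and one extra job, placed at $l$ and at $j$ respectively. Let $\sigma_z^+$ and $\sigma_z^-$ be the times at which these jobs reach $i$. The time is $s$ for a job placed at $i$, and infinite for a job placed at $0$. The claim now follows from Lemma \ref{lem:extra}.

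Given $\omega$, each of the two processes $t\mapsto\int1_{\{\sigma_z^\pm\le t\}}(\zeta_\epsilon-\epsilon\nu)(dz)$ is centered and has independent increments. By Doob's inequality,
\[
\E\sup_{t\le T}\Big|\int\nabla_z\hat X(t)\,(\zeta_\epsilon-\epsilon\nu)(dz)\Big|^2
\le8\epsilon\int(h_{li}+h_{ji})\,\nu(dz)=8\epsilon T\sum_jr_jh_{ji}.
\]
Apply Lemma \ref{lem:pisier}, with the maximum norm and $p=2$, to the values of $\hat X$ on finite sets of times that increase to a dense set containing $T$. This gives
\[
\E\sup_{t\le T}|\hat X(t)-\E\hat X(t)|\le C\Big(T\sum_jr_jh_{ji}\Big)^{1/2}.
\]
Together with Step 2 and \eqref{eq:reduce}, this proves \eqref{eq:station}.
\end{proof}

\section{Proofs for Convergence Results}\label{sec:conv}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:iff}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eq:traffic} is homogeneous. Hence $\widetilde Q^N(t)=q(nt)/n$, where $q$ is the fluid model of the network started from $Q^N(0)$. Apply Theorem \ref{thm:finite} on $[0,nT]$, where $\tau\le2Mn$, and divide by $n$. Adding the bounds of Lemma \ref{lem:det} gives \eqref{eq:main1} and \eqref{eq:main2}.
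\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Under (i), dominated convergence gives $\delta_N\to0$ for all data as in (ii), and \eqref{eq:main2} applies.

Conversely, let $0\le f\in L_1$. Take $\lambda=\lambda^N=0$, $\mu=f$ and $\bar Q(0)=Tf$. Let $\mu_i^N$ be the average of $f$ on $K_i^N$, and let $Q_i^N(0)=\lceil nT\mu_i^N\rceil$. Neither fluid model idles before time $T$. Hence $\bar Q(T)=T\bF f$ and $\|\widetilde Q^N(T)-T\bF^Nf\|_1\le1/n$. By (ii) and \eqref{eq:fin1}, $\|\widetilde Q^N(T)-\bar Q(T)\|_1\to0$. Thus $\bF^Nf\to\bF f$, and (i) follows by linearity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}
Here $\kappa$ depends only on $T$ and the fluid data. The condition $\Delta_N\le1$ bounds $\|\lambda^N\|_1$ and $\|\mu^N\|_1$ by such constants. Put $\bar Y_i^N(t)=\mu_i^N\int_0^t1_{\{\bar Q_i^N(s)=0\}}\,ds$. Compensating the clocks gives
\[
\bar Q^N=X^N+\bar M^N+(\Id-\bF^N)\bar Y^N,
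\]
where $\bar M_i^N$ is a martingale with $\E\bar M_i^N(T)^2\le r_iT/n$. Define
\[
\xi=X^N-\bar X+\bar M^N+(\bF-\bF^N)\bar Y^N,\qquad
\chi=\|\xi\|_{T,1}+\sup_{t\le T}\|\bar Q^N(t)-\bar Q(t)\|_1.
\]
We have $\|X^N-\bar X\|_{T,1}\le\Delta_N$. The derivative of $\bar Y^N$ is the sum of a function between $0$ and $\mu$ and a function between $0$ and $|\mu^N-\mu|$. Hence also $\|(\bF-\bF^N)\bar Y^N\|_{T,1}\le\Delta_N$. Doob's inequality and \eqref{eq:main1} now give
\begin{equation}\label{eq:chi}
\E\chi\le\kappa\epsilon_N.
\end{equation}
Let $Z=\bar Y^N-\bar Y$. By \eqref{eq:w} and uniqueness for the one-dimensional Skorokhod problem,
\begin{equation}\label{eq:Z}
\begin{gathered}
\bar Q^N-\bar Q=\xi+(\Id-\bF)Z,\qquad (\bar Q_u,\bar Y_u)=(\Gamma,\Lambda)(w_u),\\
(\bar Q_u^N,\bar Y_u^N)=(\Gamma,\Lambda)\big(w_u+\xi_u-(\bF Z)_u\big).
\end{gathered}
\end{equation}

\begin{proof}[Proof of (a)]
By \eqref{eq:Z}, $Z^*\le\xi^*+\bF Z^*$. The operator $(\Id-\bF)^{-1}=\sum_{k\ge0}\bF^k$ is bounded and positive, so $\|Z\|_{T,1}\le\kappa\chi$. The claim follows from \eqref{eq:Z} and \eqref{eq:chi}.
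\end{proof}

\begin{proof}[Proof of (b) and (c)]
{\it Step 1: the closed classes.} Let $\bF_R$ have kernel $(G-R)^+$, so that $\|\bF_R\|_{op}\to0$ as $R\to\infty$. The operator $\bF-\bF_R$ has a bounded kernel. It maps $L_1$ boundedly into $L_2$ and is compact on $L_2$, so its square is compact on $L_1$. Therefore $\bF^2$ is compact, and $\Id-\bF$ has closed range and a finite-dimensional null space.

If $\bF f=f$, then $|f|\le\bF|f|$, and integration forces equality. The null space is thus a finite-dimensional sublattice of $L_1$. It is therefore spanned by probability densities $\pi^1,\dots,\pi^m$ with disjoint supports $J_k=\{\pi^k>0\}$, where possibly $m=0$ (see \cite[Chapter II]{Schaefer}). From $\int_{J_k}\bF\pi^k=1$ we get
\begin{equation}\label{eq:closed}
\int_{J_k}G(v,u)\,du=1\quad\text{for almost every }v\in J_k.
\end{equation}
Write
\[
Z=U+V,\qquad U(t)=\sum_k\gamma_k(t)\pi^k,\qquad \gamma_k(t)=\int_{J_k}Z_u(t)\,du.
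\]
Each $\gamma_k$ vanishes at $0$ and is Lipschitz, with a constant $\kappa_0>0$ that depends only on $T$ and $\mu$. The function $V(t)$ lies in a fixed closed complement of the null space, on which $\Id-\bF$ is bounded below. Hence \eqref{eq:Z} gives
\begin{equation}\label{eq:V}
\sup_{t\le T}\|V(t)\|_1\le\kappa\chi.
\end{equation}

{\it Step 2: reduction to one dimension.} Put
\[
\zeta=\xi^*+(\bF V)^*,\qquad g_u=\sup_{t\le T}|\Gamma(w_u-U_u)(t)-\Gamma(w_u)(t)|.
\]
Since $\bF U=U$, \eqref{eq:Z} implies
\begin{equation}\label{eq:zeta}
|\bar Q_u^N-\Gamma(w_u-U_u)|\le2\zeta_u,\qquad \|\bar Q^N-\bar Q\|_{T,1}\le2\|\zeta\|_1+\|g\|_1.
\end{equation}
Also $V=[\bar Y^N-\Lambda(w-U)]+[\Gamma(w-U)-\Gamma(w)]$, so $V^*\le\zeta+g$. Splitting the kernel gives $(\bF V)^*\le R\sup_t\|V(t)\|_1+\bF_RV^*$. Thus, for every $R>0$,
\begin{equation}\label{eq:absorb}
\|\zeta\|_1\le(1+\kappa R)\chi+\|\bF_R\|_{op}(\|\zeta\|_1+\|g\|_1).
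\end{equation}

The function $g$ vanishes outside the classes $J_k$. Fix one class, drop the index $k$, and write $\pi(B)=\int_B\pi$. Since $\bar Y^N=\bar Y+U+V$ is nondecreasing, \eqref{eq:V} gives
\begin{equation}\label{eq:mono}
\int_J\big[(\gamma(s)-\gamma(t))\pi_u-(\bar Y_u(t)-\bar Y_u(s))\big]^+du\le\kappa\chi,\qquad s\le t\le T.
\end{equation}

{\it Step 3: a class with $\int_J\bar Q(T)>0$.} Choose $b\in(0,1]$ such that $B=\{u\in J:\bar Q_u(T)\ge b\kappa_0T\pi_u\}$ has $\pi(B)>0$. For $u\in B$ and $s\le T$, concavity gives $w_u(s)\ge b\kappa_0s\pi_u\ge b|\gamma(s)|\pi_u$. In particular $\bar Y_u=0$ and $\bar Q_u=w_u$ on $[0,T]$. Taking $s=0$ in \eqref{eq:mono} yields $\gamma\ge-\kappa\chi$.

Let $t$ maximize $\gamma$ on $[0,T]$. For $u\in B$ we have $\Lambda(w_u-\gamma\pi_u)(t)\le(1-b)\gamma(t)\pi_u$, and hence
\[
\bar Q_u(t)-\Gamma(w_u-\gamma\pi_u)(t)\ge b\gamma(t)\pi_u.
\]
Integrating over $B$ and using \eqref{eq:zeta}, we find $b\gamma(t)\pi(B)\le\chi+2\|\zeta\|_1$. Since $g_u\le2\pi_u\sup|\gamma|$ on $J$,
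\begin{equation}\label{eq:full}
\int_Jg_u\,du\le\kappa(\chi+\|\zeta\|_1).
\end{equation}

{\it Step 4: a class with $\int_J\bar Q(T)=0$.} By \eqref{eq:closed},
\[
\int_J\bar Q(t)=\int_J\big[\bar Q(0)+\lambda t+\bF(1_{J^c}d(t))\big].
\]
The integrand on the right is nonnegative and nondecreasing in $t$. So both integrands vanish on $J$ for all $t\le T$. It follows that $1_Jd(t)$ is fixed by $\bF$, so that $d(t)=\beta(t)\pi$ on $J$ for a continuous function $\beta$. With $\theta_u=\mu_u/\pi_u$, we have $-w_u(t)=\bar Y_u(t)=\pi_u(\theta_ut-\beta(t))$ on $J$. By \eqref{eq:Gamma}, $g_u=\pi_u\psi(\theta_u)$, where
\[
\psi(\theta)=\max_{s\le t\le T}\big[\gamma(s)-\gamma(t)+\beta(t)-\beta(s)-\theta(t-s)\big].
\]
The function $\psi$ is nonnegative and nonincreasing. Also $\psi(\theta_u)\le\kappa_0T$, because $\bar Y_u$ is nondecreasing.

For a given $\theta$, apply \eqref{eq:mono} at a pair $(s,t)$ attaining $\psi(\theta)$. This gives $\psi(\theta)\,\pi\{u:\theta_u\le\theta\}\le\kappa\chi$. By monotonicity of $\psi$, it follows that $\pi\{u:\psi(\theta_u)>a\}\le\kappa\chi/a$ for all $a>0$. Hence
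\begin{equation}\label{eq:empty}
\int_Jg_u\,du\le\int_0^{\kappa_0T}\min\{1,\kappa\chi/a\}\,da\le\kappa\chi\log(2+1/\chi).
\end{equation}

{\it Step 5: conclusion.} In case (b), let $\phi(s)=s\log(2+1/s)$, with $\phi(0)=0$. In case (c), Step 4 does not occur, and we let $\phi(s)=s$. By \eqref{eq:full} and \eqref{eq:empty}, $\|g\|_1\le\kappa_1(\phi(\chi)+\|\zeta\|_1)$, where $\kappa_1$ does not depend on $R$. Choose $R$ with $(1+\kappa_1)\|\bF_R\|_{op}\le1/2$. Then \eqref{eq:absorb} and \eqref{eq:zeta} give $\|\bar Q^N-\bar Q\|_{T,1}\le\kappa\phi(\chi)$. The function $\phi$ is concave and increasing, so Jensen's inequality and \eqref{eq:chi} complete the proof.
\end{proof}

\section{Proofs for Optimality Results}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
The upper bound is \eqref{eq:main2}. For the lower bound it suffices to obtain the two terms separately. All the fluid models below are step functions, so the two notions of error coincide. Unless stated otherwise, the fluid data are those of the network, so that $\delta_N=0$.

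Given a network with at most $N$ stations, we can fill at least half of the $N$ stations with disjoint copies of it, and leave the other stations empty and isolated. It is therefore enough to bound from below the average error in one copy.

{\it One station.} Take a station of rate $1$, with $\lceil n\rceil$ initial jobs, no arrivals and no feedback. If $S$ is its service clock, its unscaled error at time $n$ is at least $(n-S(n))^+$. Hence $\mathcal E\ge cn^{-1/2}$. This also shows that the order $n^{-1/2}$ in \eqref{eq:main1} is optimal.

{\it The stochastic term.} Let $K=\lfloor\min\{L,n^{1/3}\}/4\rfloor$. By the preceding example, we may assume that $K$ exceeds a large universal constant. Choose $c_1\in(0,1]$ such that $\E\min(S,S')\le s-c_1\sqrt s$ for independent Poisson variables $S,S'$ of any mean $s\ge1$. Put $b=\lceil n/2\rceil$ and $m=\lceil c_1\sqrt{Kn}/4\rceil$.

Consider $3K+1\le L$ stations in series, with arrivals of rate $1$ at the first. The first $2K$ stations have rate $1$ and start empty. The next has rate $2$ and starts with $b$ jobs. The last $K$ have rate $2$ and start with $m$ jobs each.

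Fix the $j$th of the last $K$ stations, and put $t=b+(j-1)m$. Then $t\in[n/2,n]$, because $K\le n^{1/3}/4$ and $n$ is large. By \eqref{eq:traffic}, the fluid input and output of this station up to time $s$ are $\min\{2s,t+s\}$ and $\min\{2s,t+m+s\}$. Its fluid content therefore equals $m$ throughout $[0,t]$.

Split $(0,t]$ into $K$ equal intervals $I_l=(s_{l-1},s_l]$, and let $S_i$ be the service clock of station $i$. Let $D_0$ denote the arrival process. The inequalities $D_i\le D_{i-1}$ and $D_i(s_l)\le D_i(s_{l-1})+S_i(I_l)$ imply
\[
D_{2l}(s_l)\le D_{2l-2}(s_{l-1})+\min\{S_{2l-1}(I_l),S_{2l}(I_l)\}.
\]
Hence $D_{2K}(t)\le\Sigma$, where $\Sigma$ is the sum of these $K$ independent minima. We have $\E\Sigma\le t-c_1\sqrt{Kt}$ and $\Var\Sigma\le2t$.

Let $S$ be the service clock of the fixed station. The variable $W=\Sigma+t-S(t)$ has mean at most $-c_1\sqrt{Kn/2}$ and variance at most $4n$. For large $K$, Chebyshev's inequality gives $\PP(W\le-m)\ge1/2$. If the station is nonempty throughout $[0,t]$, its content at time $t$ is at most
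\[
b+jm+D_{2K}(t)-S(t)\le m+W.
\]
So on the event $\{W\le-m\}$ it is empty at some time in $[0,t]$, and its error at that time is $m$. This applies to $K$ of the $3K+1$ stations. Therefore $\mathcal E\ge cm/n\ge c\sqrt{K/n}$.

{\it The deterministic term.} Let $\delta>0$ and now put $K=\lfloor\min\{L,\delta^{-1/2}\}\rfloor$. Then
\[
\tfrac12\min\{L\delta,\sqrt\delta\}\le K\delta\le1/K.
\]
If $K>n$, the one-station example suffices. Otherwise take $K$ stations of rate $1$ in series, without arrivals, each with scaled initial content $s=\lfloor n/K\rfloor/n\in[1/(2K),1/K]$. The fluid model is $q_j(t)=\min\{s,(js-t)^+\}$.

Reducing the initial fluid at the first station by $a=K\delta/2\le s$ changes it to $q_j(t+a)$. For both choices of fluid data, $\delta_N\le a/K\le\delta$. The two fluid models differ by $a$ at station $j$ at time $(j-1)s\le1$, for every $j$. By the triangle inequality, the error for one of them is at least $ca$.
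\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Take $G\equiv1$, $\lambda=0$, $\mu_u=1+u$ and $\bar Q(0)=0$. The fluid model conserves mass, so $\bar Q=0$. For a universal constant $A$ to be chosen, let
\[
p_{ij}^N=\frac{N-1}{N^2},\qquad \lambda_i^N=0,\qquad \mu_i^N=1+\frac iN,\qquad Q_i^N(0)=\lceil A\sqrt n\rceil.
\]
Since $1/N\le n^{-1/2}$ and $\rho(P^N)=1-1/N$, all hypotheses of \cite[Theorem 2.1]{CPW} other than $\rho(\bF)<1$ hold.

Put $a=\lceil A\sqrt n\rceil/n$, and let $q$ be the fluid model with the same $G,\lambda,\mu$ and with $q(0)\equiv a$. For these data $\delta_N\le4/N$. By \eqref{eq:main1}, $\E\sup_{t\le1}\|\bar Q^N(t)-q(t)\|_1\le Cn^{-1/2}$ for $N\ge4$, with $C$ independent of $A$. Choose $A=8C$, so that this bound is at most $a/8$.

By \eqref{eq:w}, $q_u(t)=(\gamma(t)-ut)^+$ for some function $\gamma$. Conservation of mass gives $\gamma(t)=\sqrt{2at}$ for $t\ge2a$. At time $t_k=2a4^k$, $k\ge0$, the fluid in $B_k=(2^{-k-1},2^{-k}]$ thus has mass $a/4$. The sets $B_k$ are disjoint, so for large $N$,
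\[
\E\|\bar Q^N-\bar Q\|_{T,1}\ge\sum_{k:\,t_k\le1}\E\int_{B_k}\bar Q_u^N(t_k)\,du\ge\frac a8\log_4\frac1{2a}\ge cn^{-1/2}\log n.
\]
Since $\bar Q=0$, the first expression equals the left side of \eqref{eq:CPW}.
\end{proof}

\appendix
\section{A Supporting Proof}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:pisier}]
We follow the interpolation argument of \cite{IVV}. Delete each point of $\omega$ independently with probability $\epsilon$, and let $\zeta$ consist of the deleted points. Add an independent Poisson process of intensity $\epsilon\nu$ to the remaining points, and call the result $\omega_\epsilon$. By the thinning property, $\omega_\epsilon$ and $\zeta$ are independent Poisson processes of intensities $\nu$ and $\epsilon\nu$.

The function $\varphi(\epsilon)=\E[H(\omega_\epsilon)\mid\omega]$ is continuously differentiable, with $\varphi(0)=H(\omega)$ and $\varphi(1)=\E H$. Its derivative with respect to the intensity of the added points is $\E[\int\nabla_zH(\omega_\epsilon)\,\nu(dz)\mid\omega]$. Its derivative with respect to the deletion probability of one point $z\in\omega$ is $-\epsilon^{-1}\E[1_{\{z\in\zeta\}}\nabla_zH(\omega_\epsilon)\mid\omega]$. Adding these terms and integrating gives
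\[
H(\omega)-\E H=\int_0^1\E\Big[\int\nabla_zH(\omega_\epsilon)\,(\zeta-\epsilon\nu)(dz)\Bigm|\omega\Big]\frac{d\epsilon}\epsilon.
\]
The pair $(\omega_\epsilon,\zeta)$ has the law of $(\omega,\zeta_\epsilon)$. The lemma now follows from Minkowski's inequality and the conditional Jensen inequality.
\end{proof}

\end{document}
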